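# SHARP CONDITIONS FOR POWER-LAW RUIN IN A MARKOV-DEPENDENT ECONOMIC ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We study the ruin probability of an insurer whose losses and investment returns are both driven by an irreducible Markov chain on a general state space. In the nonarithmetic case we prove that any two of the following imply the third: the ruin probability is asymptotic to a positive multiple of $u^{-\kappa}$; a Cramér condition holds at $\kappa$; the largest discounted loss between returns to some small set has a finite moment of order $\kappa$. This replaces the sufficient conditions of Collamore [*Ann. Appl. Probab.* **19** (2009) 1404–1458], under which the limit might vanish, by sharp conditions for a positive limit. We need no one-step minorization, no independence between losses and returns, and no moment of order greater than $\kappa$.

## 1. Introduction and summary

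Consider an insurer who starts with capital $u$ and suffers a net loss $B_n$ in the $n$th period. The reserve is held in a risky asset whose discount factor for that period is $A_n>0$. Ruin occurs precisely when the supremum $W$ of the discounted losses $B_1+A_1B_2+\cdots+A_1\cdots A_{n-1}B_n$ exceeds $u$. If the pairs $(A_n,B_n)$ are i.i.d., the theory of Kesten (1973) and Goldie (1991) gives

$$\lim_{u\to\infty}u^\kappa\,\mathbb P\{W>u\}=C<\infty, \tag{1.1}$$

provided that $\log A$ is nonarithmetic and

$$\mathbb E A^\kappa=1,\qquad \mathbb E[A^\kappa\log^+A]<\infty,\qquad \mathbb E|B|^\kappa<\infty. \tag{1.2}$$

The constant is then positive exactly when $W$ is unbounded [Guivarc'h and Le Page (2015) for perpetuities, Buraczewski and Damek (2017) for more general recursions]. Cases in which (1.2) fails are studied by Grey (1994), Kevei (2016) and Damek and Kołodziejek (2020).

For coefficients driven by a finite Markov chain, analogues of (1.1) are due to de Saporta (2005), Kabanov and Pergamenshchikov (2022) and, under conditions matching (1.2), Alsmeyer and Behme (2026). On a general state space, Roitershtein (2007) treats perpetuities with bounded coefficients and a quasi-compact transition kernel.

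The closest work to ours is Collamore (2009), continued in Collamore and Vidyashankar (2013), where the coefficients are unbounded. Theorem 2.1 of the former paper gives (1.1) with $C\in[0,\infty)$, for i.i.d. losses independent of the environment. It assumes a Gärtner–Ellis bound at an exponent larger than $\kappa$, a one-step minorization on all large level sets of an auxiliary function, and a domination condition (H₃) on the transition kernel. The exact conditions for $C>0$ are left open in Remark 2.4 there.

Our aim is to determine what (1.1) really requires in an arbitrary irreducible environment. The answer, Theorem 2.2, is that (1.1) with $C>0$, a Cramér condition, and a moment condition are related so that any two imply the third. Only the positive part of the losses needs a moment of order $\kappa$. For the negative part a logarithmic moment is the right condition.

Three simpler statements that one might hope for are false. Condition (H₃) cannot just be deleted from Collamore's theorem. The literal Markovian transcription of (1.2) fails when $\kappa>1$. And (1.1) alone implies neither of the other two conditions.

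The proofs use Goldie's smoothing argument, the theory of nonnegative kernels in Nummelin (1984), and the Markov renewal theorem, which Roitershtein (2007) also applied to such problems. The main new steps are a moment estimate that does not use regeneration and an identity for truncated moments that yields both converses.

Section 2 contains the results and Section 3 the examples. The proofs occupy Sections 4 and 5, and Section 6 gives an extension.

## 2. Statement of results

### 2.1. The risk model

Let $(\mathbb S,\mathcal S)$ be a countably generated measurable space. Given the past, let $(X_n,A_n,B_n)\in\mathbb S\times(0,\infty)\times\mathbb R$ have law $K(X_{n-1},\cdot)$ for a fixed kernel $K$. Write $\mathbb P_x$ when $X_0=x$, and put

$$\Pi_n=A_1\cdots A_n,\qquad W_n=\sum_{i=1}^n\Pi_{i-1}B_i,\qquad W=\sup_{n\ge0}W_n,\qquad \Psi_x(u)=\mathbb P_x\{W>u\},$$

where $\Pi_0=1$ and $W_0=0$. Thus $\Psi_x$ is the ruin probability. For a functional $V$ of the path, $V^{(n)}$ is the same functional of the path restarted at time $n$.

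The chain $\{X_n\}$, with transition kernel $P$, is assumed irreducible, with maximal irreducibility measure $\varphi$. It need not be aperiodic or recurrent. The terms "a.e.", "null" and "positive set" refer to $\varphi$. Every nonempty absorbing set has null complement, and the complement of every null set contains such a set. We therefore discard null sets without comment.

A positive set $D$ is called *small* if, for some $k\ge1$, $\delta>0$ and probability measure $\nu$,

$$\sum_{n=1}^kP^n(x,\cdot)\ge\delta\nu(\cdot),\qquad x\in D. \tag{2.1}$$

Every positive set contains a small set. For these facts see Nummelin (1984), Chapter 2.

For a positive set $D$, let

$$\tau=\tau_D=\inf\{n\ge1:X_n\in D\},\qquad M_D=\sup_{0\le n<\tau+1}W_n.$$

We put $\Pi_\infty=0$, and any expression containing this factor is read as zero.

**Throughout the paper** we assume nonarithmeticity in the sense of Shurenkov (1984):

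**(N)** There are no $d>0$ and measurable $\beta:\mathbb S\to\mathbb R$ such that $\log A_1+\beta(X_1)-\beta(x)\in d\mathbb Z$ $\mathbb P_x$-a.s. for a.e. $x$.

### 2.2. The conditions and the main theorems

Fix $\kappa>0$ and define the transform kernel

$$\hat P(x,E)=\mathbb E_x[A_1^\kappa;\,X_1\in E].$$

A *subinvariant measure* is a $\sigma$-finite measure $\ell$, equivalent to $\varphi$, with $\ell\hat P\le\ell$. The moment condition is the following.

**(F)** There are a subinvariant measure $\ell$ and a small set $D$ such that $\ell(D)<\infty$ and $\int_D\mathbb E_x[M_D^\kappa]\,\ell(dx)<\infty$.

The Cramér condition has three parts. The first corresponds to $\mathbb EA^\kappa=1$.

**(R)** There is a measurable $r:\mathbb S\to(0,\infty)$ such that $\hat Pr=r$ and the Markov kernel $Q(x,dy)=\hat P(x,dy)r(y)/r(x)$ is Harris recurrent.

Under (R), let $\pi$ be the invariant measure of $Q$, which may be infinite. Then $\ell=\pi/r$ is invariant for $\hat P$, and it is the only subinvariant measure up to a constant factor. Put

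$$\xi_n=\Pi_n^\kappa\,\frac{r(X_n)}{r(X_0)},\qquad m=\frac1\kappa\int_{\mathbb S}\mathbb E_x[\xi_1\log\xi_1]\,\pi(dx). \tag{2.2}$$

Since $\mathbb E_x\xi_1=1$, Jensen's inequality and (N) give $m\in(0,\infty]$. We write $\mathbb P^Q_x$ for the shifted law, which has density $\xi_n$ with respect to $\mathbb P_x$ on events determined by time $n$. Under it, $\{X_n\}$ has kernel $Q$.

The other two parts are as follows. The first of them presupposes (R).

**(I)** There is a positive set $D$ such that $\ell(D)<\infty$, the functions $r$ and $1/r$ are bounded on $D$, and

$$\int_D\mathbb E_x\big[\Pi_\tau^\kappa\log^+(\Pi_\tau+W_\tau^-)\big]\,\ell(dx)<\infty. \tag{2.3}$$

**(U)** For a.e. $x$, $\Psi_x(u)>0$ for all $u$.

The sets $D$ in (F) and (I) need not be the same.

**THEOREM 2.1.** *Assume* (F). *Then $u^\kappa\Psi_x(u)$ has a finite limit as $u\to\infty$, for a.e. $x$. If* (R) *holds and $m<\infty$, the limit is $Cr(x)$, where*

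$$C=\frac1{\kappa m}\int_D\mathbb E_y\big[W^\kappa-(\Pi_\tau W^{(\tau)})^\kappa\big]\,\ell(dy), \tag{2.4}$$

*with $D$ as in* (F) *and $\ell=\pi/r$. The integral converges absolutely. In all other cases the limit is zero.*

**THEOREM 2.2.** *Any two of the following statements imply the third.*

- (a) *For a.e. $x$, $\lim_{u\to\infty}u^\kappa\Psi_x(u)$ exists and belongs to $(0,\infty)$.*
- (b) (R), (I) *and* (U) *hold.*
- (c) (F) *holds.*

*When* (a) *is one of the two hypotheses, it may be weakened to $\Psi_x(u)\asymp u^{-\kappa}$ for a.e. $x$.*

**REMARK 2.1.** Condition (U) fails exactly when there is a measurable $z:\mathbb S\to[0,\infty)$ such that $B_1+A_1z(X_1)\le z(x)$ $\mathbb P_x$-a.s. for a.e. $x$. Indeed, such a function gives $W\le z(x)$ by induction. Conversely, the essential supremum $z(x)$ of $W$ satisfies the inequality because $W\ge B_1+A_1W^{(1)}$. The set $\{z<\infty\}$ is therefore absorbing, so it is empty or has null complement.

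### 2.3. Further remarks on the hypotheses

The following criteria involve only one step of the chain.

**PROPOSITION 2.1.** *Let $\ell$ be a subinvariant measure and put $b(x)=\mathbb E_x[(B_1^+)^\kappa]$.*

(i) *If $\int b\,d\ell<\infty$, then* (F) *holds when $\kappa\le1$, and also when $\mathbb S$ is small and $\ell(\mathbb S)<\infty$.*

(ii) *Let $D$ be small with $\ell(D)<\infty$. Suppose that $V\ge b$, that $\hat PV\le\rho V$ off $D$ for some $\rho<1$, and that $\int_D(V+\hat PV)\,d\ell<\infty$. Then* (F) *holds.*

(iii) *If* (R) *holds and $\int\mathbb E^Q_x\log(1+A_1+B_1^-)\,\pi(dx)<\infty$, then* (I) *holds.*

Our results contain Collamore's theorem and settle the positivity of its constant.

**COROLLARY 2.1.** *Under the hypotheses of Theorem 2.1 of Collamore (2009), conditions* (N), (F), (R) *and* (I) *hold for the split chain, with $\kappa$ equal to the exponent $\mathfrak r$ there. The limit in that theorem is positive if and only if $\mathbb P\{B_1>0\}>0$.*

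### 2.4. Perpetuities

Let $W_\infty=\limsup_nW_n$. This is the perpetuity $\sum_i\Pi_{i-1}B_i$ whenever the series converges.

**THEOREM 2.3.** *Assume* (F). *Then Theorem 2.1 holds with $W_\infty^+$ in place of $W$. The limit is positive a.e. if and only if* (R) *and* (I) *hold and $W_\infty$ is not essentially bounded above under $\mathbb P_x$, for a.e. $x$.*

## 3. Examples

**EXAMPLE 3.1 (Independent coefficients).** Let $\mathbb S$ be one point. Then (c) says that $\mathbb EA^\kappa\le1$ and $\mathbb E(B^+)^\kappa<\infty$. Statement (b) says that $W$ is unbounded and

$$\mathbb EA^\kappa=1,\qquad \mathbb E[A^\kappa\log^+(A+B^-)]<\infty.$$

So even here the sufficient conditions are weaker than (1.2).

**EXAMPLE 3.2 (Gaussian ARMA returns).** Let $X_n=GX_{n-1}+H\zeta_n\in\mathbb R^d$, where the $\zeta_n$ are i.i.d. standard Gaussian vectors, $G$ has spectral radius less than one, and $(G,H)$ is controllable. This chain is Harris recurrent, and balls are small [Meyn and Tweedie (1993)]. Let $\log A_n=\langle a,X_n\rangle-\mu$ with $\mu>0$. This covers causal Gaussian ARMA$(p,q)$ returns, whose rigorous treatment is left aside in Section 6.2 of Collamore (2009).

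Put $v=(I-G^T)^{-1}a$, suppose that $s=|H^Tv|>0$, and let $\kappa=2\mu/s^2$. The loss $B_n$ may depend in any way on $X_{n-1}$, $\zeta_n$ and independent noise, provided that $\mathbb E_x|B_1|^\kappa\le e^{c(1+|x|)}$ for some $c$.

With $r(x)=e^{\kappa\langle v,Gx\rangle}$ we get $\xi_1=e^{\kappa(\langle v,H\zeta_1\rangle-\mu)}$, which has mean one. The shifted law only changes the mean of $\zeta_n$, so (R) holds and $\pi$ is Gaussian. Given $X_n$, the variable $\log\Pi_n$ is Gaussian with variance $ns^2-O(1)$, which gives (N).

Choose a norm with $\|G\|<1$. For large $\lambda$, the function $V(x)=r(x)e^{\lambda(1+\|x\|)}$ satisfies Proposition 2.1(ii) with $D$ a large ball. The entropy inequality $\mathbb E_x[\xi_1Z]\le\mathbb E_x[\xi_1\log\xi_1]+\log\mathbb E_xe^Z$, with $Z=\kappa\log(1+|B_1|)$, shows that the integrand in Proposition 2.1(iii) is $O(1+|x|)$. Hence, for a.e. $x$,

$$\lim_{u\to\infty}u^{2\mu/s^2}\Psi_x(u)=Ce^{\kappa\langle v,Gx\rangle},$$

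and $C>0$ if and only if (U) holds.

**EXAMPLE 3.3 (Gärtner–Ellis and minorization conditions do not suffice).** Let $B_n\equiv1$, take the states $j,j',j''$ for $j\ge0$, and put $\varepsilon_j=(j+2)^{-3}$. The chain moves as follows:

- from $j$ to $j+1$, $j'$ and $0$, with probabilities $1/4$, $1/4$ and $1/2$;
- from $j'$ to $0$ with probability $\varepsilon_j$, and otherwise to $j''$;
- from $j''$ to $0$.

Let $A_n$ equal $4j^2/(j+1)^2$ on entering $j\ge1$, $1/\varepsilon_j$ on entering $j'$, and $\varepsilon_j$ on entering $j''$. On entering $0$, let $A_n$ be uniform on $(0,1)$. As auxiliary function take $h(j')=j$, and $h=0$ elsewhere.

Each level set of $h$ has a one-step minorization by the state $0$. Both $\log\Pi_n$ and $\sum_{i\le n}h(X_i)$ are bounded above by a linear function of $n$, which gives Collamore's (H₂). With $\tau$ the return time to $0$,

$$\mathbb E_0\Pi_\tau\le\tfrac12\sum_{j\ge0}(j+1)^{-2}<1,\qquad \mathbb E_0[\Pi_n;\tau>n]=O(n).$$

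Thus $\mathbb E_x\Pi_n=O(n)$. The path $0,1,2,\dots$ makes $\mathbb E_x\Pi_n^\alpha$ grow exponentially for each $\alpha>1$. So all hypotheses of Collamore's theorem except (H₃) hold, with $\mathfrak r=1$.

However, the path $0,1,\dots,j,j'$ has probability $4^{-j-1}$ and gives $W>j4^j$. Hence $u\Psi_0(u)\to\infty$.

**EXAMPLE 3.4 (One-step moments do not suffice when $\kappa>1$).** Let $\mathbb S=\{0,1,\dots\}$ and $B_n\equiv1$. From $j\ge1$ the chain moves to $j-1$, with $A_n=1$. From $0$ it jumps to an independent state $N$, with $A_n$ distributed as a bounded variable $A$. Assume that $\log A$ is nonarithmetic, $\mathbb EA^\kappa=1$, and $\mathbb P\{N>u\}\sim u^{-\beta}$ with $1<\beta<\kappa$.

Then $\hat P=P$, the measure $\ell$ is finite, the coefficients are bounded, and (b) holds. But $W\ge AN$ under $\mathbb P_0$, so $u^\kappa\Psi_0(u)\to\infty$.

**EXAMPLE 3.5 (Statement (a) alone).** Let $\log A$ be nonarithmetic, with $\mathbb EA^\kappa\le1$ but otherwise arbitrary. Let $N\ge1$ be independent of $A$, with

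$$\frac1{\mathbb P\{N\le u\}}=1+\frac{1-\mathbb E\min(A,u)^\kappa}{u^\kappa-1},\qquad u>1.$$

The right side decreases from $\infty$ to $1$, so this defines a distribution. If $V$ is independent of $(A,N)$ and $\mathbb P\{V>u\}=u^{-\kappa}$ for $u\ge1$, direct multiplication of distribution functions shows that $\max(N,AV)$ has the law of $V$.

Let the chain move from $0$ to $N$ with coefficients $(1,N)$, and from $y\ge1$ back to $0$ with coefficients $(A,-y)$. Then $W=\max(N,AW^{(2)})$ under $\mathbb P_0$, and $\Pi_n\to0$ a.s. Iteration shows that $W$ has the law of $V$. Also $\Psi_y(u)\sim\mathbb E[A^\kappa]u^{-\kappa}$, so (a) holds.

If $\mathbb EA^\kappa<1$ or $\mathbb E[A^\kappa\log^+A]=\infty$, then (b) fails, and so does (c) by Theorem 2.2. Thus the losses can compensate exactly for a failure of the Cramér condition, and (a) is not equivalent to the conjunction of (b) and (c).

## 4. Proofs of the main theorems

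### 4.1. Sketch of the proofs

We observe the process at its returns to $D$. The resulting cycles are dependent, and we do not try to make them independent.

Counting upcrossings and downcrossings of the level $u$ gives a Markov renewal equation for $\Psi_x$. Proposition 4.1 makes the positive part of its forcing term integrable. The negative part is then controlled automatically, because $\Psi_x\ge0$. Positivity of the constant follows from the ergodic theorem under the shifted law. Both converses follow from the invariance of $\ell$, applied to a truncated moment of $W$.

### 4.2. Notation and auxiliary results

The letter $c$ denotes a finite constant that may change from line to line. Given $D$, let $\tau_0=0$ and let $\tau_1,\tau_2,\dots$ be the successive return times to $D$. Put

$$\check X_j=X_{\tau_j},\qquad \check\Pi_j=\Pi_{\tau_j},\qquad (\check A_{j+1},\check B_{j+1},\check M_{j+1})=(\Pi_\tau,W_\tau,M_D)^{(\tau_j)},$$

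$$\hat P_D(x,E)=\mathbb E_x[\Pi_\tau^\kappa;X_\tau\in E],\qquad \bar W=\sum_{j\ge0}\check\Pi_j\check M_{j+1}\ \ge\ W.$$

For a positive set $F\subseteq D$, let $\sigma=\inf\{j\ge1:\tau_j=\infty\text{ or }\check X_j\in F\}$.

We use the following facts from Nummelin (1984), Chapters 3 and 5. If a subinvariant measure exists, then the convergence parameter of $\hat P$ is at least one, and there is a measurable $r:\mathbb S\to(0,\infty)$ with $\hat Pr\le r$. Moreover, either (R) holds, or $\hat P$ is *transient*: for some positive set $E$, the potential $G=\sum_{n\ge0}\hat P^n$ satisfies $G(x,E)<\infty$ a.e.

For a subinvariant $\ell$, a positive set $F$ and $g\ge0$, iteration of $\ell\ge\ell|_F+(\ell\hat P)|_{F^c}$ gives

$$\int_F\mathbb E_x\Big[\sum_{0\le n<\tau_F}\Pi_n^\kappa g(X_n)\Big]\ell(dx)\le\int g\,d\ell,\qquad \ell|_F\,\hat P_F\le\ell|_F. \tag{4.1}$$

Under (R) both are equalities, by Kac's formula for the Harris chain $Q$.

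We also need two elementary inequalities. For nonnegative numbers, $\theta>0$ and $\lambda>1$,

$$\Big(\sum_{j\ge0}y_j\Big)^\theta\le c_{\lambda,\theta}\sum_{j\ge0}\lambda^jy_j^\theta,\qquad (a+y)^\kappa-y^\kappa\le c\big(a^\kappa+\mathbf 1_{\{\kappa>1\}}\,ay^{\kappa-1}\big). \tag{4.2}$$

The first holds because $\sum_jy_j\le c\sup_j\lambda^{j/\theta}y_j$.

Define

$$\Delta=\sup\big\{(M_D+y)^\kappa-y^\kappa:0\le y\le\Pi_\tau\bar W^{(\tau)}\big\},\qquad \gamma(x)=\mathbb E_x\Delta.$$

**PROPOSITION 4.1.** *Assume* (F). *Then $\int_D\gamma\,d\ell<\infty$. For a.e. $x$, we have $\gamma(x)<\infty$ and $\bar W<\infty$ $\mathbb P_x$-a.s. Furthermore,* (F) *remains true when $D$ is replaced by any positive subset.*

Under (R), put $S_n=\kappa^{-1}\log\xi_n$. Let $\mathcal G$ be the class of measurable $g:\mathbb S\times\mathbb R\to[0,\infty)$ for which $e^tg(x,t)$ is nondecreasing in $t$. For $g\in\mathcal G$, write

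$$\|g\|=\iint g(x,t)\,dt\,\pi(dx),\qquad Ug(x,t)=\mathbb E_x^Q\sum_{n\ge0}g(X_n,t-S_n).$$

**PROPOSITION 4.2.** *Assume* (R).

(i) *If $0<\pi(F)<\infty$, then $\mathbb E^Q_x[S_{\tau_F}^-]\le1/\kappa$ and $\int_F\mathbb E^Q_x[S_{\tau_F}]\,\pi(dx)=m$.*

(ii) *If $g\in\mathcal G$ and $\|g\|<\infty$, then $Ug(x,t)\to\|g\|/m$ as $t\to\infty$ for a.e. $x$, where $1/\infty=0$.*

(iii) *If* (I) *holds, then $m<\infty$, and* (I) *remains true when $D$ is replaced by any positive subset.*

These propositions are proved in Section 5.

Under (R) it is convenient to *normalize* the model, replacing $A_n$ and $B_n$ by

$$A_n\big(r(X_n)/r(X_{n-1})\big)^{1/\kappa}\quad\text{and}\quad B_n/r(X_{n-1})^{1/\kappa}.$$

Under $\mathbb P_x$, this divides $W_n$, $W$, $\bar W$ and $\Pi_\tau W^{(\tau)}$ by $r(x)^{1/\kappa}$, and it divides $\Delta$ by $r(x)$. It replaces $r$ by $1$ and $\ell$ by $\pi$, and makes $S_n=\log\Pi_n$. The shifted law, the value of $m$, conditions (N), (I) and (U), the integral in (2.4), and the first two assertions of Proposition 4.1 are unaffected.

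### 4.3. Formal proofs of Theorems 2.1–2.3

**PROOF OF THEOREM 2.1.** Put $Y_j=\check\Pi_jW^{(\tau_j)}$, so that $Y_0=W$. Each $Y_j$ is bounded by a tail of the series $\bar W$, so $Y_j\to0$ a.s. Since $Y_0\le M_D+Y_1$,

$$(Y_0^\kappa-Y_1^\kappa)^+\le\Delta. \tag{4.3}$$

*The transient case.* From $W^\kappa\le\sum_j(Y_j^\kappa-Y_{j+1}^\kappa)^+$ we get

$$\mathbb E_xW^\kappa\le\gamma(x)+G(\mathbf 1_D\gamma)(x).$$

Choose a positive set $E$ with $\int_EG(x,E)\,\ell(dx)<\infty$. The measure $\ell|_EG$ is finite on $E$ and absolutely continuous with respect to $\ell$. Hence $\ell|_EG\le c\ell$ on some positive set $F\subseteq E$.

Decomposing at the last visit to $F$ and using (4.1), we obtain $\ell|_FG\le c\ell$ on all of $\mathbb S$. Therefore $G(\mathbf 1_D\gamma)$ is finite a.e. on $F$. The set where it is finite is absorbing, so it is finite a.e. Thus $\mathbb E_xW^\kappa<\infty$ and $u^\kappa\Psi_x(u)\to0$.

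*The recurrent case.* Assume (R) and normalize. Since $Y_j\to0$, for every $u>0$,

$$\mathbf 1\{W>u\}+\sum_{j\ge0}\mathbf 1\{Y_j\le u<Y_{j+1}\}=\sum_{j\ge0}\mathbf 1\{Y_{j+1}\le u<Y_j\}. \tag{4.4}$$

Let $H_+(x,u)=\mathbb P_x\{Y_1\le u<Y_0\}$ and $H_-(x,u)=\mathbb P_x\{Y_0\le u<Y_1\}$. Define

$$g_\pm(x,t)=\int_{-\infty}^te^{s-t}e^{\kappa s}H_\pm(x,e^s)\,ds,\qquad f(x,t)=\int_{-\infty}^te^{s-t}e^{\kappa s}\Psi_x(e^s)\,ds.$$

Then $g_\pm\in\mathcal G$, and

$$\int_{\mathbb R}g_\pm(x,t)\,dt=\kappa^{-1}\,\mathbb E_x(Y_0^\kappa-Y_1^\kappa)^\pm. \tag{4.5}$$

Since $\Psi_x$ is monotone, convergence of $f(x,t)$ to a finite limit implies that $u^\kappa\Psi_x(u)$ has the same limit [Goldie (1991), Lemma 9.3].

Take expectations in (4.4) with $u=e^s$, apply the strong Markov property at each $\tau_j$, and pass to the shifted law. After multiplying by $e^{s-t}e^{\kappa s}$ and integrating over $s\le t$, we obtain

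$$f+\mathbf 1_{D^c}\,g_-+U(\mathbf 1_Dg_-)=\mathbf 1_{D^c}\,g_++U(\mathbf 1_Dg_+). \tag{4.6}$$

By (4.3), (4.5) and Proposition 4.1, $\|\mathbf 1_Dg_+\|<\infty$. Also $g_+(x,t)\le e\int_t^{t+1}g_+(x,s)\,ds\to0$ for a.e. $x$. Hence the right side of (4.6) tends to $\|\mathbf 1_Dg_+\|/m$. If $m=\infty$, then $f\to0$ and we are done.

Let $m<\infty$, and take sets $E_n\uparrow\mathbb S$ with $\pi(E_n)<\infty$. Apply Proposition 4.2(ii) to $\min(\mathbf 1_Dg_-,\,n\mathbf 1_{E_n}e^{-|t|})\in\mathcal G$. Since $f\ge0$, (4.6) and monotone convergence give $\|\mathbf 1_Dg_-\|\le\|\mathbf 1_Dg_+\|$. Thus the integral in (2.4) converges absolutely, and

$$C=\big(\|\mathbf 1_Dg_+\|-\|\mathbf 1_Dg_-\|\big)/m.$$

Now (4.6) gives $f(x,t)\to C$ for a.e. $x\in D$, and $\limsup_tf(x,t)\le C$ for a.e. $x\notin D$.

For the matching lower bound off $D$, use

$$\Psi_x(u)\ge\mathbb E_x\big[\Psi_{X_\tau}\big((u-W_\tau)/\Pi_\tau\big);\ \tau<\infty,\ W_\tau<u\big].$$

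Fatou's lemma and the result on $D$ give $\liminf_uu^\kappa\Psi_x(u)\ge C\,\mathbb E_x\Pi_\tau^\kappa=C$. Hence $f(x,t)\to C$ a.e. Undoing the normalization multiplies the limit by $r(x)$. □

The next lemma gives positivity. As in Buraczewski and Damek (2017), we let $\Pi_n$ become large while $W_n/\Pi_n$ stays bounded below, and then use (U). Their argument relies on the tail of a perpetuity built from $B^-$, which we replace by the ergodic theorem.

**LEMMA 4.1.** *Assume* (R), (I) *and* (U), *and normalize. For a.e. $x$ in the set $D$ of* (I),

$$\liminf_{T\to\infty}\frac1T\int_0^Te^{\kappa t}\Psi_x(e^t)\,dt>0.$$

**PROOF.** Under the shifted law with initial distribution $\pi|_D/\pi(D)$, the sequence $(\check X_j,\check A_j,\check B_j)_{j\ge1}$ is stationary and ergodic. By Proposition 4.2 and (I), $\log\check A_j$ has mean $\mu=m/\pi(D)\in(0,\infty)$, and $\log^+\check B_j^-$ is integrable. Extend $(\check A_j,\check B_j)$ to a stationary sequence indexed by $\mathbb Z$, and put

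$$V_j=\sum_{i\le j}\frac{\check B_i^-}{\check A_i\cdots\check A_j},\qquad L_j=\inf_{i\le j}\log(\check A_i\cdots\check A_j).$$

The ergodic theorem shows that $V_j<\infty$ a.s. The backward partial sums of $\log\check A_i$ tend to infinity, so they attain their minimum for a last time. By stationarity, $L_0>0$ with positive probability. Hence, for suitable $\eta,b>0$, the indices with $L_j\ge\eta$ and $V_j\le b$ have positive density.

Call $j\ge1$ *good* if $\tau_j<\infty$ and

$$S_{\tau_j}\ge S_{\tau_i}+\eta\ \ (0\le i<j),\qquad W_{\tau_j}\ge-b\check\Pi_j,\qquad \Psi_{\check X_j}(b+1)\ge\varepsilon.$$

This event is determined by time $\tau_j$. The first two requirements follow from $L_j\ge\eta$ and $V_j\le b$. By (U), the density of indices violating the third tends to zero with $\varepsilon$. So for small $\varepsilon$, the good indices have lower density at least some $p>0$, $\mathbb P_x^Q$-a.s., for a.e. $x\in D$.

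For fixed $t$, the events $E_j(t)=\{j\text{ is good},\ S_{\tau_j}-\eta<t\le S_{\tau_j}\}$ are disjoint. On $E_j(t)\cap\{W^{(\tau_j)}>b+1\}$ we have

$$W\ge W_{\tau_j}+\check\Pi_jW^{(\tau_j)}>\check\Pi_j\ge e^t.$$

Therefore

$$e^{\kappa t}\Psi_x(e^t)\ge\varepsilon e^{\kappa t}\sum_j\mathbb P_x(E_j(t))\ge\varepsilon e^{-\kappa\eta}\sum_j\mathbb P_x^Q(E_j(t)).$$

Integrating over $t$ gives

$$\int_0^Te^{\kappa t}\Psi_x(e^t)\,dt\ge\varepsilon\eta e^{-\kappa\eta}\,\mathbb E_x^Q\,\#\{j\text{ good}:S_{\tau_j}\le T\}.$$

Since $S_{\tau_j}/j\to\mu$, Fatou's lemma completes the proof. □

Both converses come from the following lemma, in which the model is not normalized. For a different use of truncated moments in the i.i.d. case, see Jakubowski and Szewczak (2020).

**LEMMA 4.2.** *Assume* (R). *Let $F$ be a positive set with $\ell(F)<\infty$, and suppose that $\Psi_y(u)\le bu^{-\kappa}$ for all $y\in F$ and $u>0$. Let $\mathcal I$ be the integral* (2.3) *with $F$ in place of $D$, and let $\mathcal M=\int_F\mathbb E_x[M_F^\kappa]\,\ell(dx)$.*

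(i) *If $\mathcal I<\infty$, then $\mathcal M<\infty$.*

(ii) *If $\mathcal M<\infty$, and also $\Psi_y(u)\ge u^{-\kappa}/b$ for all $y\in F$ and $u\ge b$, then $\mathcal I<\infty$.*

**PROOF.** Write $\mathbf E=\int_F\ell(dx)\,\mathbb E_x$, which is integration against a finite measure. With $\tau=\tau_F$, put

$$a=\Pi_\tau,\qquad z=W_\tau^-/a,\qquad W'=W^{(\tau)},\qquad Y=a(W'-z)^+,$$

where $Y=0$ if $\tau=\infty$. On $\{\tau<\infty\}$ we have $W=\max(M_F,W_\tau+aW')$, and otherwise $W=M_F$. Hence

$$\max(M_F,Y)\le W\le M_F+Y. \tag{4.7}$$

We have $\mathbf Ea^\kappa=\ell(F)$, and $a^\kappa\log^-a$ is bounded. So $\mathcal I<\infty$ if and only if

$$\mathbf E\big[a^\kappa(\log^+a+\log^+z)\big]<\infty. \tag{4.8}$$

Since $\ell|_F$ is invariant for $\hat P_F$, we have $\mathbf E(W\wedge v)^\kappa=\mathbf E[a^\kappa(W'\wedge v)^\kappa]$ for every $v>0$. Subtract $\mathbf E(Y\wedge v)^\kappa$ and condition on the first cycle. This gives the identity

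$$\mathbf E\big[(W\wedge v)^\kappa-(Y\wedge v)^\kappa\big]=\mathbf E\big[a^\kappa(I_v+J_v)\big], \tag{4.9}$$

where, with $\Psi=\Psi_{X_\tau}$,

$$I_v=\kappa\int_{v/a}^vt^{\kappa-1}\Psi(t)\,dt,\qquad J_v=\kappa\int_0^{v/a}t^{\kappa-1}\big(\Psi(t)-\Psi(t+z)\big)\,dt.$$

The integral $I_v$ is oriented, so it is nonpositive when $a<1$. As $v\to\infty$, the left side of (4.9) increases to $\Gamma=\mathbf E[W^\kappa-Y^\kappa]$. Also $J_v\ge0$ increases to $J=j(X_\tau,z)$, where

$$j(y,z)=\mathbb E_y\big[W^\kappa-((W-z)^+)^\kappa\big].$$

The upper bound on $\Psi_y$ gives

$$-\kappa b\log^-a\le I_v\le\kappa b\log^+a,\qquad J\le c(1+\log^+z). \tag{4.10}$$

For the last estimate, bound the integrand in $j(y,z)$ by $W^\kappa$ on $\{W\le2z\}$ and by $czW^{\kappa-1}$ on $\{W>2z\}$. The first part contributes at most $1+\kappa b\log^+(2z)$. The second contributes at most a constant, by summation over dyadic intervals.

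(i) By (4.8)–(4.10), $\Gamma<\infty$. Choose $b'$ with $\Psi_y(b')\le1/2$ for all $y\in F$. Then (4.7) gives

$$\Gamma\ge\mathbf E\big(M_F^\kappa-(aW')^\kappa\big)^+\ge\tfrac12\,\mathbf E\big(M_F^\kappa-(ab')^\kappa\big)^+.$$

Since $\mathbf Ea^\kappa<\infty$, it follows that $\mathcal M<\infty$.

(ii) If $\kappa>1$, the tail bound makes $\mathbb E_yW^{\kappa-1}$ bounded on $F$, and $M_Fa^{\kappa-1}\le M_F^\kappa+a^\kappa$. So for every $\kappa$, (4.7) and (4.2) give $\Gamma\le c(\mathcal M+\ell(F))<\infty$.

The lower bound on $\Psi_y$ gives $\liminf_vI_v\ge(\kappa/b)\log a$ on $\{a\ge1\}$. It also gives

$$j(y,z)\ge\mathbb E_y[W^\kappa;W\le z]=\kappa\int_0^zt^{\kappa-1}\Psi_y(t)\,dt-z^\kappa\Psi_y(z)\ge\frac\kappa b\log^+\frac zb-b.$$

By (4.10), the integrand on the right of (4.9) is bounded below by a constant. Fatou's lemma now yields (4.8). □

**PROOF OF THEOREM 2.2.** Assume (b) and (c). By Proposition 4.2(iii) and Theorem 2.1, the limit is $Cr(x)$ with $C<\infty$. Lemma 4.1 shows that $C>0$, so (a) holds.

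For the other two implications, suppose that $\Psi_x(u)\asymp u^{-\kappa}$ for a.e. $x$. Then every positive set contains a small set $F$ on which both tail bounds of Lemma 4.2 hold for some $b$.

If (b) holds, choose $F$ inside the set given by (I). Proposition 4.2(iii) gives $\mathcal I<\infty$, and Lemma 4.2(i) gives (F).

If (c) holds, then (U) is immediate, and (R) holds by the transient case of Theorem 2.1. Choose $F$ inside the set given by (F), with $r$ and $1/r$ bounded on $F$. Proposition 4.1 gives $\mathcal M<\infty$, and Lemma 4.2(ii) gives (I). □

**PROOF OF THEOREM 2.3.** Put $V=W_\infty^+$. Since $W_\infty=W_n+\Pi_nW_\infty^{(n)}$ for every $n$, we have

$$0\le V\le W,\qquad V\ge W_n+\Pi_nV^{(n)}\ \text{ on }\{V^{(n)}>0\}.$$

Also, for every positive set $F$, we have $Y\le V\le M_F+Y$, where $Y=(\Pi_\tau V^{(\tau)}-W_\tau^-)^+$ and $\tau=\tau_F$. These are the only properties of $W$ used in Theorem 2.1, Lemma 4.1 and Lemma 4.2(ii). Those proofs therefore apply to $V$, and the criterion for positivity follows as in Theorem 2.2. □

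## 5. Proofs of the regularity results

### 5.1. Proof of Proposition 4.1

Put $v(x)=\mathbb E_xM_D^\kappa$. Take $\theta=\kappa-1$ if $\kappa>1$, and $\theta=\kappa/2$ otherwise. Let $p=\kappa/\theta>1$ and $w(x)=\mathbb E_x\bar W^\theta$. The main step is to show that

$$\int_Dw^p\,d\ell<\infty. \tag{5.1}$$

*Step 1: bounds that are uniform over subsets of $D$.* By irreducibility, after changing $k$ and $\delta$, we may assume that $\nu(D)=1$ in (2.1). Note that $\nu\ll\varphi$.

Let $F\subseteq D$ satisfy $\nu(F)\ge1/2$. Then $\mathbb P_x\{\sigma\le k\}\ge\delta/(2k)$ for $x\in D$. Hence $\mathbb P_x\{\sigma>j\}\le c\rho^j$ on $D$, where $c$ and $\rho<1$ do not depend on $F$.

Put $Z=\sum_{j<\sigma}\check\Pi_j\check M_{j+1}$. Hölder's inequality gives

$$\mathbb E_x\big[(\check\Pi_j\check M_{j+1})^\theta;\sigma>j\big]\le\big(\hat P_D^jv(x)\big)^{1/p}(c\rho^j)^{1-1/p}.$$

A similar bound holds for $\mathbb E_x[\check\Pi_j^\theta;\sigma>j-1]$, with $1$ in place of $v$. Apply (4.2) with $\lambda$ close to one. For some $\rho_1<1$ and all $x\in D$,

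$$\mathbb E_xZ^\theta+\mathbb E_x\check\Pi_\sigma^\theta\le R(x):=c\sum_{j\ge0}\rho_1^j\big(\hat P_D^j(1+v)(x)\big)^{1/p}. \tag{5.2}$$

By (4.1), $\int_D\hat P_D^j(1+v)\,d\ell\le\int_D(1+v)\,d\ell<\infty$ for every $j$. Minkowski's inequality gives $R\in L^p(\ell|_D)$. The function $R$ does not depend on $F$, so we may now use it to choose $F$.

*Step 2: the choice of $F$.* Take $r$ with $\hat Pr\le r$, and define $\xi_n$ by (2.2). Then $\xi_n^{1/p}$ is a positive supermartingale. By (N), the set of $y$ for which $\mathbb P_y\{\xi_1=1\}<1$ is positive. On this set $\mathbb E_y\xi_1^{1/p}<1$, by Jensen's inequality. Irreducibility therefore gives $\lim_n\mathbb E_x\xi_n^{1/p}<1$ for every $x$.

Consequently, for a large integer $b$, the set

$$F=\big\{x\in D:\ R(x)\le b,\ \ 1/b\le r(x)\le b,\ \ \mathbb E_x\xi_b^{1/p}\le1-1/b\big\}$$

has $\nu(F)\ge1/2$.

Let $T_0=0$ and let $T_1,T_2,\dots$ be the return times to $F$. Since $T_b\ge b$, optional stopping and the strong Markov property give

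$$\mathbb E_x\Pi_{T_i}^\theta\le b^{2/p}(1-1/b)^{\lfloor i/b\rfloor},\qquad x\in F.$$

Now $\bar W=\sum_i\Pi_{T_i}Z^{(T_i)}$, and $\mathbb E_yZ^\theta\le b$ on $F$. By (4.2), $w$ is bounded on $F$. Finally, $\bar W=Z+\check\Pi_\sigma\bar W^{(\tau_\sigma)}$, so (5.2) gives $w\le cR$ on $D$. This proves (5.1).

*Step 3: the function $\gamma$.* Put $v_1=v+\hat P_D(w^p)$. By (4.1) and (5.1), $\int_Dv_1\,d\ell<\infty$. If $\kappa\le1$, then $\gamma=v$. If $\kappa>1$, then (4.2) and Young's inequality give

$$\gamma(x)\le cv(x)+c\,\mathbb E_x\big[M_D\,\Pi_\tau^{\kappa-1}w(X_\tau)\big]\le cv_1(x).$$

Hence $\int_D\gamma\,d\ell<\infty$.

Discard a null set so that $v_1<\infty$ on $D$. On $\{X_1\notin D\}$ we have $M_D\ge B_1+A_1M_D^{(1)}$ and $\Pi_\tau=A_1\Pi_\tau^{(1)}$. So $v_1(x)<\infty$ implies $v_1(X_1)<\infty$ $\mathbb P_x$-a.s. The set $\{v_1<\infty\}$ is thus absorbing and has null complement. For $x$ in this set, $\gamma(x)<\infty$ and $\bar W=M_D+\Pi_\tau\bar W^{(\tau)}<\infty$ a.s.

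*Step 4: subsets.* Let $F\subseteq D$ be any positive set, and put $Z_j=\sum_{j\le i<\sigma}\check\Pi_i\check M_{i+1}$. Then $M_F\le Z_0$ and $Z_j\to0$. By the definition of $\Delta$,

$$M_F^\kappa\le\sum_{j<\sigma}(Z_j^\kappa-Z_{j+1}^\kappa)\le\sum_{j<\sigma}\check\Pi_j^\kappa\,\Delta^{(\tau_j)}.$$

Applying (4.1) with $g=\mathbf 1_D\gamma$ gives $\int_F\mathbb E_x[M_F^\kappa]\,\ell(dx)\le\int_D\gamma\,d\ell<\infty$. □

### 5.2. Proof of Proposition 4.2

We use the Markov renewal theorem of Alsmeyer (1994, 1997). See also Holmgren, Ischebeck and Janson (2026), Theorem A.2, for a statement that includes infinite drift.

> Let $(Y_j,T_j)$ be a Markov random walk, nonarithmetic in the sense of (N), whose driving chain $\{Y_j\}$ is Harris recurrent with invariant measure $\lambda$. Suppose that $\mu=\int\mathbb E_y[T_1]\,\lambda(dy)\in(0,\infty]$. Let $g$ be measurable, with $g(y,\cdot)$ Lebesgue-a.e. continuous for $\lambda$-a.e. $y$ and $\int\sum_{n\in\mathbb Z}\sup_{n\le t<n+1}|g(y,t)|\,\lambda(dy)<\infty$. Then, for $\lambda$-a.e. $y$,
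> $$\lim_{t\to\infty}\mathbb E_y\sum_{j\ge0}g(Y_j,t-T_j)=\frac1\mu\iint g(y',s)\,ds\,\lambda(dy').$$

The case $\mu=\infty$ is needed only for the zero limits when $m=\infty$ in Theorems 2.1 and 2.3.

(i) Write $\tau=\tau_F$. Since $\mathbb E_x^Qe^{-\kappa S_\tau}=\mathbb P_x\{\tau<\infty\}\le1$, we have $\mathbb E_x^QS_\tau^-\le1/\kappa$. The same bound holds for $S_1$.

Put $\epsilon(x)=\mathbb E_x^QS_1=\kappa^{-1}\mathbb E_x[\xi_1\log\xi_1]\ge0$. The Markov property gives

$$\kappa^{-1}\mathbb E_x[\xi_{\tau\wedge n}\log\xi_{\tau\wedge n}]=\mathbb E_x^QS_{\tau\wedge n}=\mathbb E_x^Q\sum_{i<\tau\wedge n}\epsilon(X_i).$$

Because $\mathbb P_x^Q\{\tau<\infty\}=1$, the $\mathbb P_x$-martingale $\xi_{\tau\wedge n}$ is closed by $\xi_\tau\mathbf 1_{\{\tau<\infty\}}$. By Jensen's inequality and Fatou's lemma, the left side tends to $\mathbb E_x^QS_\tau$. Integrating over $F$ and applying Kac's formula gives $\int_F\mathbb E_x^Q[S_\tau]\,\pi(dx)=\int\epsilon\,d\pi=m$.

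(ii) Fix $F$ with $0<\pi(F)<\infty$. Under the shifted law, the process $(X_n,S_n)$ observed at its returns to $F$ is a Markov random walk. Its driving chain is Harris recurrent with invariant measure $\pi|_F$, and its drift is $m$ by (i).

We check that it is nonarithmetic. Suppose instead that $S_\tau+\beta(X_\tau)-\beta(x)\in d\mathbb Z$ a.s. for a.e. $x\in F$. Let $\omega$ be a character of $\mathbb R$ with kernel $d\mathbb Z$, and put

$$\chi(x)=\mathbb E_x^Q\,\omega(S_\tau+\beta(X_\tau)),\qquad x\in\mathbb S.$$

Then $\chi=\omega\circ\beta$ a.e. on $F$, and so $\chi(x)=\mathbb E_x^Q[\omega(S_1)\chi(X_1)]$ a.e. The function $1-|\chi|$ is nonnegative and $Q$-superharmonic, and it vanishes a.e. on $F$. By recurrence it vanishes a.e. It follows that $\omega(S_1)\chi(X_1)=\chi(x)$ a.s. for a.e. $x$, which contradicts (N).

Now put $g_F(x,t)=\mathbb E_x^Q\sum_{n<\tau}g(X_n,t-S_n)$. By Kac's formula, $\int_F\int g_F\,dt\,d\pi=\|g\|$. The function $e^tg_F(x,t)$ is nondecreasing in $t$. Hence, for a.e. $x\in F$, $g_F(x,\cdot)$ is finite and Lebesgue-a.e. continuous, and

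$$\sup_{n\le t\le n+1}g_F(x,t)\le e^2\int_{n+1}^{n+2}g_F(x,s)\,ds.$$

The renewal theorem applies to $g_F$ and gives $Ug(x,t)\to\|g\|/m$ for a.e. $x\in F$. Countably many such sets $F$ cover $\mathbb S$.

(iii) Suppose that $r$ and $1/r$ are bounded on $D$ and $\pi(D)<\infty$. Then (2.3) is equivalent to

$$\int_D\mathbb E_x^Q\log(1+\Pi_\tau+W_\tau^-)\,\pi(dx)<\infty. \tag{5.3}$$

For paths starting in $D$, the difference $S_\tau-\log\Pi_\tau$ is bounded. So (5.3) and (i) give $m<\infty$.

For a positive set $F\subseteq D$, expanding the product shows that

$$1+\Pi_{\tau_F}+W_{\tau_F}^-\le\prod_{j=1}^{\sigma}(1+\check A_j+\check B_j^-). \tag{5.4}$$

Take logarithms and apply Kac's formula. The integral (5.3) for $F$ is then at most that for $D$. □

### 5.3. Proofs of Proposition 2.1 and Corollary 2.1

**PROOF OF PROPOSITION 2.1.** We have $M_D\le\sum_{n<\tau}\Pi_nB_{n+1}^+$.

For (i) with $\kappa\le1$, take any small set $D$ with $\ell(D)<\infty$. Subadditivity of $y\mapsto y^\kappa$ and (4.1) give (F). If $\mathbb S$ is small, take $D=\mathbb S$, so that $M_D=B_1^+$.

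In (ii), $\mathbb E_x[\Pi_n^\kappa V(X_n);n<\tau]\le\rho^{n-1}\hat PV(x)$ for $n\ge1$. By (4.2), $\mathbb E_xM_D^\kappa\le c(V+\hat PV)(x)$.

For (iii), choose a positive set $F$ of finite $\pi$-measure on which $r$ and $1/r$ are bounded. Apply (5.4) with $D=\mathbb S$, and then Kac's formula, to obtain (5.3) for $F$. □

**PROOF OF COROLLARY 2.1.** In Collamore (2009), Remark 4.1, the chain is split by adjoining Bernoulli variables. The split chain has an atom $D$, and the cycle starting from $D$ is a regeneration cycle. Section 4.2 of that paper (Theorem 4.2 and the proof of Theorem 2.1) gives the following for this cycle: $\log\check A$ is nonarithmetic, $\mathbb E\check A^{\mathfrak r}=1$, and $\check A$, $\check B$, $\check M$ have finite moments of some order $\alpha>\mathfrak r$.

A function $\beta$ violating (N) would be a.e. constant modulo $d$ on the atom, which would make $\log\check A$ arithmetic. So (N) holds.

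With $\kappa=\mathfrak r$, the function $r(x)=\mathbb E_x\Pi_\tau^\kappa$ equals one on $D$ and satisfies $\hat Pr=r$. It is finite on an absorbing set, and $\mathbb P_x^Q\{\tau<\infty\}=1$ there. This gives (R), with $\ell(D)<\infty$. The moments of order $\alpha$ give (F) and (I). The ruin probability for the original chain is a mixture over the initial Bernoulli variable.

If $B_1\le0$ a.s., then $W=0$. Otherwise, choose $b>0$ with $\mathbb P\{B_1>b\}>0$. Since $\mathbb P\{\check A>1\}>0$, for every $u$ there is an $n$ with $\mathbb P_x\{b\Pi_n>u\}>0$. The losses are i.i.d. and independent of the environment, so this event has positive probability jointly with $B_1,\dots,B_{n+1}>b$. Thus (U) holds, and Theorem 2.2 applies. □

## 6. An extension and concluding remarks

Ruin may also occur within a period, as when a continuous-time model is sampled at integer times. Let $N_n\ge B_n^+$ be the largest loss during the $n$th period, discounted to its beginning. Suppose that the law of $(X_n,A_n,B_n,N_n)$ given the past depends only on $X_{n-1}$. Redefine $W$ and $M_D$ as the suprema of $W_{n-1}+\Pi_{n-1}N_n$ over all $n\ge1$ and over $1\le n\le\tau$, respectively. Then still

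$$W=\max\big(M_D,\ W_\tau+\Pi_\tau W^{(\tau)}\big),\qquad M_D\ge W_\tau^+$$

on $\{\tau<\infty\}$. Theorems 2.1 and 2.2 hold in this setting with the same proofs.

When (b) and (c) both fail, Theorem 2.2 makes no assertion, and Example 3.5 shows that (a) may then hold. We have also not treated the arithmetic case, multipliers of either sign, or the forward recursion that arises for GARCH processes.
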